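\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\def\Ga{{\it\Gamma}} \def\Si{{\it\Sigma}} \def\Del{{\it\Delta}}
\def\a{\alpha} \def\b{\beta} \def\s{\sigma}
\def\l{\langle} \def\r{\rangle}
\def\FF{\mathbb F} \def\calF{{\mathcal F}} \def\calP{{\mathcal P}}
\def\Aut{{\sf Aut}} \def\soc{{\sf soc}} \def\Cos{{\sf Cos}}
\def\A{{\rm A}} \def\S{{\rm S}} \def\I{{\rm I}}
\def\C{{\bf C}} \def\N{{\bf N}} \def\Z{{\bf Z}} \def\K{{\bf K}} \def\O{{\bf O}}
\def\GL{{\rm GL}} \def\GU{{\rm GU}} \def\SL{{\rm SL}} \def\SO{{\rm SO}} \def\Sp{{\rm Sp}}
\def\PSL{{\rm PSL}} \def\PGL{{\rm PGL}} \def\PSU{{\rm PSU}} \def\PSp{{\rm PSp}}
\def\POm{{\rm P\Omega}} \def\Spin{{\rm Spin}}
\def\le{\leqslant} \def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

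\begin{document}

\title{Locally primitive graphs of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every connected locally primitive graph of odd order and valency at least $3$ covers a direct power of a locally primitive graph admitting an almost simple group. The latter graphs are then classified, for all simple groups, provided that the order of a vertex stabilizer exceeds an absolute constant. It follows that, for almost all $d$, a connected locally primitive graph of odd order and valency $d$ is a normal cover of a complete graph.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite, simple and undirected. For a graph $\Ga=(V,E)$, we call $|V|$ its {\it order}, and write $\Ga(\a)$ for the neighborhood of a vertex $\a$. Let $G\le\Aut\Ga$ be transitive on $V$. Then $\Ga$ is called {\it $G$-locally primitive} if the stabilizer $G_\a$ induces a primitive group $G_\a^{\Ga(\a)}$ on $\Ga(\a)$. This group is $2$-transitive exactly when $\Ga$ is $(G,2)$-arc-transitive, so every $2$-arc-transitive graph is locally primitive.

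Locally primitive graphs are a natural setting for the theory begun by Tutte \cite{Tutte} and Weiss \cite{Weiss}, since Praeger's method of normal quotients \cite{Praeger} applies to them. The study of odd order started with Li \cite{Li}. He showed that a graph of odd order and valency at least $3$ is at most $3$-arc-transitive, and reduced the $2$-arc-transitive case to almost simple groups. Li, Li and Lu then treated the exceptional groups of Lie type \cite{LLL1} and the alternating groups \cite{LLL2}; the latter yield only complete graphs and odd graphs. Without $2$-transitivity, results have been obtained under other restrictions, namely for prime-power order \cite{LPM}, for twice prime valency \cite{LiaoLL}, and for $2$-distance-transitive graphs \cite{JKL}. This paper concerns the problem:

\smallskip
\ \ \ \ {\em Classify the locally primitive graphs of odd order}.
\smallskip

The proof in \cite{LLL2} runs through the list of $2$-transitive groups, and there is no such list of primitive groups. Nevertheless, the answer turns out to be short. The graphs in the following theorem are defined in Section \ref{sec-ex}.

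\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $G$ be an almost simple group with socle $T$, and let $\Ga$ be a connected $G$-locally primitive graph of odd order. If $|G_\a|>c$, then one of the following holds:
\begin{itemize}
\item[(i)] $T=\A_n$, and $\Ga$ is a Kneser graph or a bisection graph;
\item[(ii)] $T$ is of Lie type in characteristic $2$, and $\Ga$ is an opposition graph or one of its covers given in Example {\rm\ref{ex-opp}};
\item[(iii)] $T$ is a classical group in odd characteristic, and $\Ga$ is an orthogonality graph, a bisection graph, a diagonal graph or a frame graph;
\item[(iv)] $T=E_6(q)$, ${}^2E_6(q)$ or $E_8(q)$ with $q$ odd, and $\Ga$ is an involution graph.
\end{itemize}
\end{theorem}

\begin{remark}
Each of these families contains locally primitive graphs of odd order and arbitrarily large valency. The condition on $|G_\a|$ cannot be dropped, as is shown by the McLaughlin graph and by the tetravalent graphs for $\PSL_2(p)$ in \cite{HNP}. We neither compute $c$ nor list the graphs with $|G_\a|\le c$.
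\end{remark}

For an arbitrary group $G$, only one more construction is needed. The {\it direct power} $\Si^k$ of a graph $\Si$ has as vertices the $k$-tuples of vertices of $\Si$, two of them being adjacent if they are adjacent in every coordinate. If $\Si$ is $X$-locally primitive of odd order and valency at least $3$, then $\Si^k$ is $(X\wr\S_k)$-locally primitive.

\begin{theorem}\label{reduction}
Let $\Ga$ be a connected $G$-locally primitive graph of odd order and valency at least $3$, and let $M$ be a maximal intransitive normal subgroup of $G$. Then $\Ga$ is a cover of the normal quotient $\Ga_M$, and $\soc(G/M)=T^k$ is a minimal normal subgroup of $G/M$, with $T$ nonabelian simple. Moreover, $\Ga_M$ is a cover of $\Si^k$, where $\Si$ is a connected graph of odd order which is locally primitive for an almost simple group with socle $T$.
\end{theorem}

Together, the two theorems show that odd order severely restricts the local action.

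\begin{corollary}\label{cor}
Let $\Ga$ be a connected $G$-locally primitive graph of odd order and valency $d\ge3$.
\begin{itemize}
\item[(i)] With finitely many possible exceptions, a nonabelian composition factor of $\soc(G_\a^{\Ga(\a)})$ is an alternating group or a classical group in odd characteristic.
\item[(ii)] If $d$ lies outside a fixed set having $O(\sqrt x)$ members up to $x$, then $\Ga$ is a normal cover of $\K_{d+1}$, and $G_\a^{\Ga(\a)}=\A_d$ or $\S_d$.
\end{itemize}
\end{corollary}

The proof of Theorem \ref{main} depends on the classification of finite simple groups, mainly through the description of the primitive groups of odd degree \cite{Kantor,LS}. By that description, $G_\a$ preserves a geometric structure. We compare the structures belonging to two adjacent vertices $\a$ and $\b$, using the maximality of $G_{\a\b}$ in $G_\a$. This avoids listing the overgroups of a Sylow $2$-subgroup.

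Our notation for simple groups follows \cite{KL}, with $\PSL^-=\PSU$ and $E_6^-={}^2E_6$. Standard facts on algebraic groups, including Lang's theorem and the Borel--Tits theorem, can be found in \cite{GLS,MT}. We write $\N_G(X)$, $\C_G(X)$, $\Z(X)$ and $X'$ for the normalizer, centralizer, center and derived group of $X$, and $O^{2'}(X)$ for the subgroup generated by the $2$-elements of $X$. A quantity is {\it bounded} if it is less than an absolute constant. It is {\it large} if it exceeds an absolute constant, chosen to suit the finitely many arguments in which the word appears. A group is large if its order is large.

\section{Examples}\label{sec-ex}

This section describes the graphs of Theorem \ref{main}. Many of them are familiar orbital graphs, see \cite{BCN}. For $R<T$ and $g\in T\setminus R$ with $g^2\in R$, let $\Cos(T,R,g)$ be the graph on the right cosets of $R$ in which $Rx$ and $Ry$ are adjacent if $yx^{-1}\in RgR$.

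\begin{example}\label{ex-alt}
Let $T=\A_n$.
\begin{itemize}
\item[(1)] For $1\le k<n/2$, the {\it Kneser graph} has as vertices the $k$-subsets of $\{1,\dots,n\}$, two being adjacent if they are disjoint.
\item[(2)] For $n=2m$ and $1\le a<m/2$, the {\it bisection graph} has as vertices the partitions of $\{1,\dots,n\}$ into two $m$-subsets, two being adjacent if the four intersections of their parts have sizes $a,a,m-a,m-a$.
\end{itemize}
\end{example}

The Kneser graphs have order $\binom nk$, and include $\K_n$ and the odd graphs $\O_k$. They are $\S_n$-locally primitive if $n\ne3k$. A bisection graph has order $\frac12\binom{2m}m$, which is odd exactly when $m$ is a power of $2$. Its local group is $\S_m\wr\S_2$ in primitive product action of degree $\binom ma^2$.

\begin{example}\label{ex-opp}
Let $q$ be even, and let $T$ and its parabolic subgroup $P$ be as follows.
\[
\begin{array}{lll}
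T&P&|O_2(P)|\\ \hline
\PSL_{2m}(q)&\text{stabilizer of an $m$-space}&q^{m^2}\\
\PSU_{2m}(q)&\text{stabilizer of a totally singular $m$-space}&q^{m^2}\\
\Omega^\pm_{2m}(q)&\text{stabilizer of a singular $1$-space}&q^{2m-2}\\
\Omega^+_{4m}(q)&\text{stabilizer of a totally singular $2m$-space}&q^{m(2m-1)}\\
E_7(q)&\text{parabolic of type $E_6$}&q^{27}
\end{array}
\]
The {\it opposition graph} has as vertices the conjugates of $P$, two being adjacent if they are opposite. It is covered by $\Cos(T,R,g)$ whenever $O^{2'}(P)\le R\le P$, $g^2\in R$, and $P^g$ is opposite to $P$.
\end{example}

These graphs have odd order and valency $|O_2(P)|$. The opposition graph is $T$-locally primitive, since a Levi subgroup is irreducible on $O_2(P)$.

Now let $q$ be odd. Let $W$ be an $n$-dimensional space over $\FF_q$, or over $\FF_{q^2}$ in the unitary case, with the zero form or a nondegenerate unitary, symplectic or quadratic form. Write $\I(W)$ for its isometry group, and $\Omega(W)$ for the subgroup of elements with determinant $1$ and, in the orthogonal case, trivial spinor norm. The {\it discriminant} is the determinant of a Gram matrix, modulo squares. A {\it decomposition} of $W$ is a direct sum decomposition whose summands are pairwise orthogonal. In the next four examples, $T=\POm(W)$ is simple.

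\begin{example}\label{ex-orth}
Fix an isometry type of dimension $k$, where $1\le k<n/2$. The {\it orthogonality graph} has as vertices the decompositions $W=U\oplus U^*$ with $U$ of this type. Two vertices $U\oplus U^*$ and $X\oplus X^*$ are adjacent if $U\le X^*$ and $X\le U^*$. The case $T=\Omega_4^-(q)\cong\PSL_2(q^2)$ is included.
\end{example}

In the next two examples, $W=U\oplus U$, where $m=\dim U\ge2$ is a power of $2$. In the orthogonal case, $m\ge4$ and $U$ has square discriminant. Put $\calF=\{U\oplus0,0\oplus U\}$. The stabilizer $T_\calF$ has odd index in $T$.

\begin{example}\label{ex-bis}
Fix a decomposition $U=X\oplus Y$ with $X$ and $Y$ nonzero and not isometric. The {\it bisection graph} has vertex set $\calF^T$. Two vertices are adjacent if the four intersections of their summands are isometric to $X,X,Y,Y$.
\end{example}

\begin{example}\label{ex-diag}
Let $\calF^*$ consist of the subspaces $\{(u,u)\mid u\in U\}$ and $\{(u,-u)\mid u\in U\}$, and let $g\in T$ interchange $\calF$ and $\calF^*$. Let $R$ be generated by $T_\calF\cap T_{\calF^*}$ and the image of $\Omega(U)\times\Omega(U)$. We call $\Cos(T,R,g)$ the {\it diagonal graph}.
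\end{example}

\begin{example}\label{ex-frame}
Let $q=p\equiv\pm3\pmod 8$ be a prime, and let $W$ be orthogonal with an orthonormal basis $e_1,\dots,e_n$. Assume that $p\nmid n$, and that $2n$ is a square modulo $p$ if $n$ is even. Let $\calF=\{\l e_1\r,\dots,\l e_n\r\}$, and let $\rho$ be the reflection in $e_1+\dots+e_n$. The {\it frame graph} has vertex set $\calF^T$ and edge set $\{\calF,\calF^\rho\}^T$.
\end{example}

An orthogonality graph has odd order exactly when $U$ is isometric to a sum of some of the summands in Lemma \ref{sylow} below. Outside the orthogonal case, this means that $\binom nk$ is odd. Bisection graphs and frame graphs have odd order. In Example \ref{ex-diag}, $R=T_\calF$ in the symplectic and orthogonal cases, while $|T_\calF:R|=(q\mp1)/2$ for $T=\PSL_n^\pm(q)$.

Suppose that $q\ge5$, that $n$ is large, and that $n\ne3k$ in Example \ref{ex-orth}. By the tables of \cite{KL}, those of the above graphs which have odd order are connected, and are locally primitive for a suitable subgroup of $\Aut(T)$. In the four examples, the local group is of almost simple, product, diagonal and affine type, respectively. A frame graph has valency $2^{n-1}$ for $n$ odd, and $2^{n-2}$ for $n$ even.

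\begin{example}\label{ex-inv}
Let $T=E_6^\pm(q)$ or $E_8(q)$ with $q$ odd, and let $z$ be the involution in the center of a Sylow $2$-subgroup. An {\it involution graph} has vertex set $z^T$. Its edge set is a $T$-orbit of pairs $\{z_1,z_2\}$ such that $z_1z_2$ is an involution not conjugate to $z$.
\end{example}

Here the vertex stabilizer has type $D_5T_1$ or $D_8$, and the arc stabilizer has type $A_4T_2$ or $A_7T_1$, where $T_i$ denotes a torus of rank $i$. Thus the local group has socle $\POm_{10}^\pm(q)$ or $\POm_{16}^+(q)$, with a point stabilizer of type $\GL_5$, $\GU_5$, $\GL_8$ or $\GU_8$. For $q\ge5$, the graph is $\Aut(T)$-locally primitive, see \cite{BHR,KL}.

\section{Subgroups with odd index in almost simple groups}\label{sec-odd}

In this section, $G$ is almost simple with socle $T$, and $H$ is a subgroup of odd index with $G=TH$. Put $R=H\cap T$. We say that $G$ {\it contains a triality} if $T=\POm_8^+(q)$ and $G$ permutes the three natural modules transitively.

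The following form of the theorem of Liebeck and Saxl \cite{LS} and Kantor \cite{Kantor} is sufficient for us. For the classical groups of small dimension, see also \cite{BHR,Maslova}.

\begin{theorem}\label{LSK}
Let $T$ be of Lie type over $\FF_q$ with $q$ odd, and let $M$ be a maximal subgroup of $G$ of odd index which does not contain $T$. Then one of the following holds:
\begin{itemize}
\item[(1)] $|M\cap T|$ and the rank of $T$ are bounded;
\item[(2)] $M$ normalizes a subgroup of the same type as $T$ over a subfield of odd degree;
\item[(3)] $T$ is classical, $G$ contains no triality, and $M$ is the stabilizer of a subspace, a pair of subspaces or a decomposition of the natural module;
\item[(4)] $T=\PSL_2(q)$ and $M\cap T$ is dihedral or $\PGL_2(q^{1/2})$, or $T=\PSL_4^\pm(q)$ and $M$ has type $\Sp_4(q)$;
\item[(5)] $T$ is exceptional or $G$ contains a triality, and $M$ normalizes a maximal torus or has one of the following types.
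\end{itemize}
\[
\begin{array}{ll|ll}
T&M&T&M\\ \hline
{}^2G_2&2\times A_1&F_4&B_4,\ D_4\\
G_2&A_1\tilde A_1,\ A_2&E_6^\pm&D_5T_1,\ D_4T_2,\ D_5\text{-parabolic}\\
{}^3D_4&G_2,\ A_1(q)A_1(q^3),\ A_2T_2&E_7&A_1D_6,\ A_1^3D_4,\ A_1^7\\
\POm_8^+&A_1^4&E_8&D_8,\ D_4^2,\ A_1^8
\end{array}
\]
If $\PSp_4(q)$ and $\PSL_4^\pm(q)$ are viewed as orthogonal groups, then {\rm(1)}, {\rm(2)} or {\rm(3)} holds for them.
\end{theorem}

We treat the alternating and classical groups together. Call $G$ {\it standard} if either $T=\A_n$ with $n$ large, or $G$ contains no triality and $T=\POm(W)$, with $q$ odd, is one of
\[\PSL_n^\pm(q)\ (n\ge3,\ n\ne4),\qquad \PSp_n(q)\ (n\ge4),\qquad \POm^\epsilon_n(q)\ (n\ge6).\]
In the classical case, we replace $R$ by its preimage in $\Omega(W)$. A decomposition of $W$ may be viewed as a set of idempotent endomorphisms. Hence $G$ acts on the decompositions, even if it contains a duality. For a summand $U$ of a given decomposition, $\I(U)$ is viewed as the subgroup of $\I(W)$ acting trivially on the other summands.

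For $T=\A_n$, we put $W=\{1,\dots,n\}$, $\I(U)={\rm Sym}(U)$ and $\Omega(U)={\rm Alt}(U)$. The words subspace, dimension, decomposition, isometric and irreducible then mean subset, size, partition, of equal size and transitive. Up to Lemma \ref{descent}, we assume that $G$ is standard.

The first lemma follows from the description of Sylow $2$-subgroups in \cite{CF}.

\begin{lemma}\label{sylow}
Let $T$ be classical, and let $S$ be a Sylow $2$-subgroup of $\Omega(W)$. Then $W$ has a decomposition into pairwise nonisomorphic irreducible $S$-modules $X_i$, and $S=\Omega(W)\cap\prod S_i$, where $S_i$ is a Sylow $2$-subgroup of $\I(X_i)$. The dimensions of the $X_i$ are distinct powers of $2$, except that two of them equal $1$ if $W$ is orthogonal of even dimension and nonsquare discriminant. In the orthogonal case, each $X_i$ of dimension greater than $1$ has square discriminant.
\end{lemma}

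Suppose that $R$ fixes both summands of a decomposition $W=W_1\oplus W_2$, where $W_2$ may be zero. Suppose also that $R$ permutes the summands of a decomposition $\calF=\{U_1,\dots,U_k\}$ of $W_1$, where $k\ge2$ and the $U_i$ are isometric of dimension $m$. If $T=\A_n$, we require $m\ge2$. Call $\calF$ a {\it frame} if $W$ is orthogonal and $m=1$. Let $P_i$ be a Sylow $2$-subgroup of $\I(U_i)$, and set
\begin{equation}\label{base}
B=R\cap(\I(U_1)\times\dots\times\I(U_k)),\qquad O_i=O^{2'}(B^{U_i}).
\end{equation}
The next lemma extends the argument of \cite[Lemma 3.2]{LLL2}.

\begin{lemma}\label{blocks}
If $\calF$ is a frame and $k\ge4$, then $q\equiv\pm3\pmod8$, and the group induced on $\calF$ by $R\cap\Omega(W_1)$ contains a Sylow $2$-subgroup of $\A_k$. If $\calF$ is not a frame, then the following hold.
\begin{itemize}
\item[(1)] $B^{U_i}$ has odd index in $\I(U_i)$, and some element of $R\cap\Omega(W_1)$ induces a transposition on $\calF$.
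\item[(2)] $P_i$ is irreducible on $U_i$. If $T$ is classical, then either $m=1$ and $P_i$ is cyclic of order at least $4$, or $m\ge2$ and $-1\in P_i'$.
\item[(3)] $O_i$ contains every $2$-element induced on $U_i$ by its stabilizer in $R$. If $k\ge3$, then $B\ge\Omega(W)\cap(O_1\times\dots\times O_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the stabilizer of $W_2$ and $\calF$ in $\Omega(W)$. Then $R$ meets each subnormal subgroup of $M$ in a subgroup of odd index. This applies to $M\cap\Omega(W_1)$, which induces at least $\A_k$ on $\calF$, and to $\Omega(W)\cap\prod_{i\in J}\I(U_i)$ for each set $J$ of indices. If $\calF$ is not a frame, then $\I(U_i)$ covers $\I(W)/\Omega(W)$. In that case $M\cap\Omega(W_1)$ induces $\S_k$, and $B_{ij}=R\cap(\I(U_i)\times\I(U_j))$ induces a subgroup of odd index in $\I(U_i)$. This gives (1).

Let $D$ be a Sylow $2$-subgroup of $\S_k$, and $P$ one of $\I(W_2)$. Since $M$ has odd index, $(P_1\wr D)\times P$ meets $\Omega(W)$ in a Sylow $2$-subgroup. Suppose that $P_1$ is reducible. Then $P_1=P_X\times P_Y$ for a proper decomposition $U_1=X\oplus Y$. The larger $2$-group $(P_X\wr D)\times(P_Y\wr D)\times P$ has the same image in $\I(W)/\Omega(W)$, a contradiction. If $T$ is classical and $m\ge2$, then $P_1$ is nonabelian with cyclic center, and so $-1\in P_1'$.

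Let $m=1$ and $|P_1|=2$. Then $P_1\wr D$ permutes $[k/2]$ planes, inducing a dihedral group of order $8$ on each. Unless $W$ is orthogonal and $q\equiv\pm3\pmod8$, this is not a Sylow subgroup of the isometry group of the plane, and $P_1\wr D$ has index at least $2^{[k/2]}$ in a $2$-subgroup of $\I(W_1)$. The image in $\I(W)/\Omega(W)$ is at most doubled for a frame, and is unchanged otherwise. This completes the proof of (2) and of the statement on frames.

The first part of (3) follows from (1), as $B$ is normal in $R$. Let $k\ge3$. Since $B_{12}$ and $B_{13}$ are normal in $B$, both induce on $U_1$ a group containing $O_1$. Hence $O_1'\le[B_{12},B_{13}]\le B$, and likewise $O_i'\le B$ for all $i$. Now $\prod O_i/O_i'$ is a $2$-group, and $B$ contains a Sylow $2$-subgroup of $\Omega(W)\cap\prod O_i$. So (3) holds.
\end{proof}

\begin{lemma}\label{primitive}
Let $U$ be a summand of an $H$-invariant decomposition of $W$. Suppose that $R_U$ is irreducible on $U$, and that $H_U$ preserves no nontrivial decomposition of $U$. Suppose also that $\dim U$ is large, or that $R\cap\Omega(U)$ has a large nonabelian composition factor. Let $N_U$ be the last term of the derived series of $R\cap\Omega(U)$.

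If $T=\A_n$, then $N_U=\Omega(U)$. Otherwise $N_U=\Omega(U_0)$, where $U_0$ is a form of $U$ over the subfield with parameter $q_0$, and $q=q_0^r$. Here $r$ is odd, unless $U$ is a symplectic plane.
\end{lemma}

\begin{proof}
A primitive group of degree at least $9$ which contains a double transposition contains the alternating group. So let $T$ be classical. If $U\ne W$ and $\dim U\le4$, then $R_U$ induces a subgroup of odd index in $\I(U)$. Indeed, this is Lemma \ref{blocks}(1) if $R$ moves $U$, and otherwise the isometry group of the complement of $U$ covers $\I(W)/\Omega(W)$.

If $\Omega(U)$ has type $A_1$ or $A_1^2$, the result now follows from Dickson's list of the subgroups of $\PSL_2(q)$. Otherwise, apply Theorem \ref{LSK} to the group of automorphisms of $\POm(U)$ induced by $H_U$. If this group does not contain $\POm(U)$, it lies in a maximal subgroup of odd index. Cases (1) and (3) are excluded by hypothesis. Case (4) is excluded because the normalizer of $\Sp_4(q)$ has even index in $\GL_4^\pm(q)$. So (2) holds, and we repeat the argument over the subfield.
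\end{proof}

In the classical case of Lemma \ref{primitive}, let $r$ be odd, and fix a field automorphism $\theta$ of order $r$. A {\it descent} of a space is a $\theta$-semilinear map $\s$ with $\s^r=1$ and $(u^\s,v^\s)=(u,v)^\theta$ for all vectors $u$ and $v$. Since $r$ is odd, $U$ has a descent centralizing $N_U$. Let $\Lambda$ be the group of scalar isometries of $\theta$-norm $1$. It has odd order, and is trivial in the symplectic and orthogonal cases.

\begin{lemma}\label{descent}
Let $\s$ be a descent of $U$ centralizing $N_U$.
\begin{itemize}
\item[(1)] Each $2$-element of $\I(U)$ normalizing $N_U$ commutes with $\s$. In the orthogonal case, this holds for all elements of $\I(U)$ normalizing $N_U$.
\item[(2)] Let $U=X\oplus Y$ be a decomposition into nonzero $\s$-invariant summands. If a descent of $X$ commutes with all $2$-elements of $N_U$ fixing $X$ and $Y$, then it equals $\lambda\s|_X$ for some $\lambda\in\Lambda$.
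\end{itemize}
\end{lemma}

\begin{proof}
By Schur's lemma, the descents centralizing $N_U$ are the maps $\lambda\s$ with $\lambda\in\Lambda$. So $x\mapsto\s^x\s^{-1}$ is a homomorphism from the normalizer of $N_U$ to $\Lambda$, and (1) follows. In (2), the given $2$-elements generate an absolutely irreducible group on $X$, unless $X$ is an orthogonal plane, and we use Schur's lemma again. In the remaining case, the centralizer of this group in $\I(X)$ is a $2$-group centralized by $\s$. For $y$ in it, $(y\s)^r=1$ gives $y=1$.
\end{proof}

Finally, we consider the other groups in odd characteristic $p$.

\begin{lemma}\label{exc-comp}
Let $q$ be odd, and suppose that $T$ is exceptional or $G$ contains a triality. If $O_p(R)\ne1$, then $T=E_6(q)$, and $R\le P$ and $O_p(R)\le O_p(P)$ for a parabolic subgroup $P$ of type $D_5$. Otherwise, every large nonabelian composition factor of $R$ comes from a component $J$ of $R$, and one of the following holds:
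\begin{itemize}
\item[(1)] $J$ has the same type as $T$, or $J=G_2(q_0)$ and $T={}^3D_4(q)$;
\item[(2)] $T={}^2G_2(q)$, $J=\PSL_2(q_0)$, and $H$ centralizes an involution of $R$;
\item[(3)] $T=G_2(q)$ or ${}^3D_4(q)$, and $J=\SL_3^\pm(q_0)$ lies in a subsystem subgroup $A_2$;
\item[(4)] $J=\SL_2(q_0)$, and no other component conjugate to $J$ in $T$ has center $\Z(J)$;
\item[(5)] $T=\POm_8^+(q)$, and $J$ is one of four components $\SL_2(q_0)$, which $H$ permutes as $\A_4$ or $\S_4$;
\item[(6)] $J=\Spin_8^+(q_0)$, and $J$ has at most two $H$-conjugates, which have the same center;
\item[(7)] $J\trianglelefteq H$ is an image of a spin group of dimension $m$ over $\FF_{q_0}$, where $(T,m)$ is $(F_4,9)$, $(E_6^\pm,9)$, $(E_6^\pm,10)$, $(E_7,12)$ or $(E_8,16)$.
\end{itemize}
In {\rm(1)} and {\rm(7)}, $q$ is an odd power of $q_0$.
\end{lemma}

\begin{proof}
The first statement follows from the Borel--Tits theorem, since no other proper parabolic subgroup has odd index. Let $O_p(R)=1$. We apply Theorem \ref{LSK} repeatedly, passing to subfield subgroups and to $G_2<{}^3D_4$. Either we reach (1), or $R$ has no large nonabelian composition factor, or $R$ lies in one of the other reductive subgroups of the table. In the last case, $R$ meets each quasisimple factor of that subgroup in a subgroup $Y$ of odd index. These subgroups $Y$ are subnormal in $R$, and account for all large nonabelian composition factors of $R$.

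Factors of type $A_1$ and $A_2$ give (2)--(5). The other factors are orthogonal. For them, the dimensions in Lemma \ref{sylow} are $8$; $8,1$; $8,2$; $8,1,1$; $8,4$; or $16$. Take a finest $Y$-invariant decomposition of the natural module. By Lemmas \ref{blocks} and \ref{primitive}, each large nonabelian composition factor of $Y$ comes from a subnormal subgroup $\Omega(U_0)$. Here $U_0$ has dimension $9$, $10$, $12$ or $16$, or is of plus type and dimension $4$ or $8$. Dimension $4$ gives components lying in commuting long root subgroups $A_1$, and these have distinct centers in $F_4$, $E_6$, $E_7$ and $E_8$. Dimension $8$ occurs twice only in the half-spin group $D_8<E_8$, where the two centers coincide.
\end{proof}

\section{Locally primitive graphs}\label{sec-graphs}

Throughout this section, $\Ga=(V,E)$ is a connected $G$-locally primitive graph of odd order and valency $d\ge3$, and $\{\a,\b\}$ is an edge. Since $|V|$ is odd, $d$ is even.

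\subsection{Normal quotients}

We begin with Theorem \ref{reduction}, which extends the reduction in \cite{Li}. By \cite{Praeger}, a normal subgroup $M$ of $G$ with more than two orbits is semiregular, $\Ga$ is a cover of $\Ga_M$, and $G/M$ is faithful and locally primitive on $\Ga_M$. As $|V|$ is odd, this applies to every intransitive normal subgroup.

\begin{lemma}\label{arc-trans}
Each transitive normal subgroup $L$ of $G$ is arc-transitive.
\end{lemma}

\begin{proof}
Otherwise $L_\a$ is trivial on $\Ga(\a)$, and $L$ is regular by connectedness. Then $\Ga$ is a Cayley graph of $L$, and $G_\a\le\Aut(L)$. Since $|L|$ is odd, the pairs $\{s,s^{-1}\}$ in the connection set are blocks of size $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{reduction}}]
We may assume that $M=1$. By Lemma \ref{arc-trans}, $G$ has no regular normal subgroup. So it has a unique minimal normal subgroup $L=T_1\times\dots\times T_k$, where $T_i\cong T$ is nonabelian simple. Since $G=LG_{\a\b}$, the group $G_{\a\b}$ permutes the $T_i$ transitively. Let $g=(g_1,\dots,g_k)\in L$ interchange $\a$ and $\b$. Let $R_i$ and $K_i$ be the projections of $L_\a$ and $L_{\a\b}$ to $T_i$, and put $N_i=L_\a\cap T_i$.

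The group $N_i$ is proper of odd index in $T_i$, and is normal in $R_i$. So $R_i\ne T_i$. As $T_i=\l R_i,g_i\r$, we get $K_i\le R_i\cap R_i^{g_i}<R_i$. Further, $\prod N_i$ is normal in $G_\a$ and has odd index in $L_\a$. It is therefore transitive on $\Ga(\a)$, and $R_i=N_iK_i$.

Let $K_1\le J_1<R_1$, with $J_1$ normalized by $\N_{G_{\a\b}}(T_1)$, and let $J_i\le T_i$ be the $G_{\a\b}$-conjugates of $J_1$. Then $L_\a\cap\prod J_i$ is a proper $G_{\a\b}$-invariant subgroup of $L_\a$ containing $L_{\a\b}$. By local primitivity, it equals $L_{\a\b}$. Hence $J_1=(N_1\cap J_1)K_1=K_1$. In particular, $K_1=R_1\cap R_1^{g_1}$ and $d=|R_1:K_1|^k$.

Thus $\Si_1=\Cos(T_1,R_1,g_1)$, which is the quotient of $\Ga$ by $T_2\times\dots\times T_k$, is locally primitive under $\N_G(T_1)$, and the natural map $\Ga\to\Si_1^k$ is a covering. The centralizer of $T_1$ induces a semiregular normal subgroup on $\Si_1$, which is intransitive by Lemma \ref{arc-trans}. The corresponding normal quotient $\Si$ has the required properties.
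\end{proof}

\subsection{Stabilizers}

From now on, $G$ is almost simple with socle $T$, and $G_\a$ is large. In particular, $T$ is not sporadic. Let $Q=G_\a^{[1]}$ be the kernel of $G_\a$ on $\Ga(\a)$, and put
\[H=G_\a,\quad K=G_{\a\b},\quad R=T_\a,\quad R_0=T_{\a\b}.\]
By Lemma \ref{arc-trans}, some $2$-element $g\in T$ interchanges $\a$ and $\b$. Then $g$ normalizes $K$, $T=\l R,g\r$, and $\Ga\cong\Cos(T,R,g)$. Since $K$ is maximal in $H$, we have:
\begin{equation}\label{max}
\text{if $K$ fixes an object and $H$ does not, then $K$ is its stabilizer in $H$.}
\end{equation}
Call a subgroup of $R$ {\it active} if it is normal in $H$ and transitive on $\Ga(\a)$. Thus $R$ is active, and an $H$-invariant subgroup of $R$ which is not active lies in $Q$.

\begin{lemma}\label{active}
Let $N$ be an active subgroup.
\begin{itemize}
\item[(1)] $H=NK$, $R=NR_0$ and $T=\l N,N^g\r$.
\item[(2)] Let $N_1\le N$ be normal in $H$. If each $H$-chief factor of $N/N_1$ has odd order or order $2$, then $N_1$ is active.
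\item[(3)] If $T$ has odd characteristic and bounded rank, then $N^{\Ga(\a)}$ has a large nonabelian composition factor.
\end{itemize}
\end{lemma}

\begin{proof}
The factorizations in (1) are clear. The group $\l N,N^g\r$ is normalized by $N$, $K$ and $g$, and so equals $T$.

Let $L$ be a minimal normal subgroup of $H^{\Ga(\a)}$ contained in $N^{\Ga(\a)}$. Then $|L|$ is divisible by the even number $d\ge4$, which gives (2).

By \cite{PPSS}, if $G$ has no section $\A_s$, then $|G_\a|$ is at most a function of $s$ and $d$. So in (3), $d$ and $L$ are large. Every $2$-subgroup of $T$ has a bounded number of generators. Hence $L$ is a product of boundedly many isomorphic simple groups of even order, and (3) follows.
\end{proof}

\subsection{Characteristic $2$}

\begin{lemma}\label{char2}
If $T$ is of Lie type in characteristic $2$, then $\Ga$ is as in Example {\rm\ref{ex-opp}}.
\end{lemma}

\begin{proof}
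By Tits' lemma, see \cite[Theorem 2.6.7]{GLS}, there is a proper parabolic subgroup $P$ with $O^{2'}(P)\le R\le P$. Let $U=O_2(P)=O_2(R)$ and $P_0=P\cap P^g$. Then $P_0U$ is parabolic, and $O^{2'}(P_0)\le R\cap R^g=R_0$. So $R_0U$ has odd index in $R$. As $d$ is even, $U$ is active.

Hence $R\le P_0U$, so that $P_0U=P$, and likewise $P_0U^g=P^g$. It follows that $P_0\cap U=O_2(P_0)=P_0\cap U^g$, and so $K\cap U=U\cap U^g$. The $2$-group $U$ induces a regular minimal normal subgroup of $H^{\Ga(\a)}$, whence $K\cap U=Q\cap U$. This subgroup is normalized by $H$ and $g$, and is therefore trivial.

Thus $P^g$ is opposite to $P$, and $U$ is an abelian minimal normal subgroup of $H$. The parabolic subgroups which have abelian radical and are conjugate to their opposites are those in Example \ref{ex-opp}, together with the two end-node parabolic subgroups of $\Sp_{2m}(q)$. For the last two, $U$ has a proper nontrivial subgroup invariant under $\N_G(P)$.
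\end{proof}

\subsection{Subfield stabilizers}

In the rest of the paper, groups of Lie type have odd characteristic $p$.

\begin{lemma}\label{subfield}
The group $R$ has no large component $N$ which is of the same type as $T$ over a subfield of odd degree, or is $G_2(q_0)$ with $T={}^3D_4(q)$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $N$ is simple and has odd index in $R$, so it is active. The group $\C_{\Aut(T)}(N)$ is cyclic of odd order, meets $T$ trivially, and is centralized by $H$. Let $\phi$ be a generator of it if $N$ has the same type as $T$, and an element of order $3$ in it otherwise. Let $r>1$ be the order of $\phi$. The primitive group $H/Q$ is almost simple with socle $N$, and so $K_0=K\cap N\ne1$.

Put $a=\phi^{-1}\phi^g\in T$. Then $a\ne1$, since $T=\l N,N^g\r$. The group $K$ centralizes $\phi$ and $\phi^g$, while $g$ interchanges them. So $a^g=a^{-1}$. The group $A=\l\phi,\phi^g\r\cap T$ is generated by the $\l\phi\r$-conjugates of $a$. It is centralized by $K$, and normalized by $\phi$ and $g$. Since $(\phi a)^r=1$ and $r$ is odd,
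\begin{equation}\label{not-inv}
\text{$a$ is not an involution centralized by $\phi$.}
\end{equation}
If $N$ normalized a subgroup $A_1\ne1$ of $A$, then it would centralize $A_1$, since $K_0$ does. As $\C_T(N)=1$, we get from (\ref{max}) that
\begin{equation}\label{NA}
\N_H(A_1)=K\le\C_H(A)\quad\text{whenever } 1\ne A_1\le A.
\end{equation}

We first settle two cases using the lists in \cite{Kl-G2}. If $N={}^2G_2(q_0)$, then $K_0$ has even index, and so is a Borel subgroup or the normalizer of a torus of order $q_0\pm\sqrt{3q_0}+1$. In both cases $\C_T(K_0)=1$. Let $N=G_2(q_0)$ and $T={}^3D_4(q)$. The natural $8$-dimensional module restricts to $N$ as $1\oplus7$. If $K_0$ is parabolic, or $K_0'$ is irreducible on the second summand, then $\C_T(K_0)=1$. If $K_0=\SL_3^\pm(q_0).2$ is reducible, then $\C_T(K_0')$ has odd order $q^2\pm q+1$ and is inverted by $K_0$, so again $\C_T(K_0)=1$. The only other case is $K_0=\SO_4^+(q_0)$. Then $\C_T(K_0)=\Z(K_0)$ has order $2$, contrary to (\ref{not-inv}).

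In the remaining cases, let $\bar G$ be the adjoint simple algebraic group, and let $\s$ be a Frobenius map inducing $\phi$, with $N=O^{p'}(\bar G_\s)$ defined over $\FF_{q_0}$.

{\bf Step 1.} {\it $O_p(AR_0)=1$.} Otherwise, by the Borel--Tits theorem, $R_0\l g\r$ lies in a proper parabolic subgroup $P$ of $T$ which is invariant under $K$ and $\phi$. By (\ref{max}), $P\cap N\le R_0$. Since $r$ is odd, the order formulae show that $|P:P\cap N|$ is odd. This contradicts $|R_0\l g\r:R_0|=2$.

{\bf Step 2.} {\it $A$ lies in a torus of $\bar G$.} Suppose that $T$ is classical and $G$ contains no triality. We apply Aschbacher's theorem \cite{Asch} to the maximal subgroup $K/Q$ of $H/Q$, which is not parabolic by Step 1. The derived group of the preimage of $K_0$ is not absolutely irreducible on the natural module, because $A\ne1$. By \cite[Chapter 4]{KL}, $K$ is then the stabilizer of a direct sum of two subspaces or of an extension field structure. Its centralizer in $T$ acts by scalars on the two subspaces, or by multiplications which commute projectively with the Galois group. In either case $A$ is a cyclic $p'$-group, as required.

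Now let $T$ be exceptional, or let $G$ contain a triality. Then $q_0$ is large. Let $A_1$ be a minimal nontrivial $\phi$-invariant subgroup of $A$. A fixed-point-free automorphism of a group normalizes a Sylow subgroup for each prime, and so $A_1$ is an elementary abelian $\ell$-group for some prime $\ell$. Here $\ell\ne p$, since otherwise $K_0$ is parabolic by (\ref{max}). Thus $\bar D=\C_{\bar G}(A_1)^\circ$ is reductive, and has $\ell$-power index in $\C_{\bar G}(A_1)$.

If $\bar D=1$, then $K_0$ is a self-normalizing Sylow $\ell$-subgroup of $N$, and $\ell$ is odd as $d$ is even. This is impossible, since by \cite{GMN} a nonabelian simple group has no self-normalizing Sylow subgroup of odd order. So $K$ is the normalizer in $H$ of a $\s$-stable connected subgroup of positive dimension, which we take to be maximal. By \cite[Theorem 1]{LSe} and \cite{Kl-O8,Kl-3D4}, either this subgroup has maximal rank, or it has trivial centralizer, or its normalizer is $(2^2\times D_4).\S_3$ in $E_7$ or $A_1\times\S_5$ in $E_8$. As $q_0$ is large, $\C_{\bar G}(K_0)=1$ in all but the first case. In the first case, $K_0\ge\bar S\cap N$ for a $\s$-stable maximal torus $\bar S$, and $A\le\C_{\bar G}(\bar S\cap N)=\bar S$.

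{\bf Step 3.} Let $\bar M=\C_{\bar G}(A)^\circ$, and let $\bar S$ be a $\s$-stable maximal torus of $\bar M$. By Step 2, $\bar S$ is a maximal torus of $\bar G$ containing $A$. Since $g^\s=ga^{-1}$, the coset $g\bar M$ is $\s$-stable. By Lang's theorem and the equality $\bar G_\s=N\bar S_\s$, it contains an element of $N$. By (\ref{NA}), this element centralizes $A$, and hence so does $g$. Thus $a^2=1$, and $A$ is an elementary abelian $2$-group.

Now $\s$ acts on $\bar S$ as $q_0w$, for an automorphism $w$ of the root system. Let $e\le3$ be the order of $w$ modulo the Weyl group. Then $e$ is prime to $r$, as $N$ and $T$ have the same type. The element $w^e$ of the Weyl group is fixed by $\s$, and so is induced by an element of $N$. It acts on $A$ as $\phi^e$ does. By (\ref{NA}), $\phi$ centralizes $A$, contrary to (\ref{not-inv}).
\end{proof}

\begin{lemma}\label{psl2}
If $T=\PSL_2(q)$, then $\Ga$ is an orthogonality graph for $\Omega_4^-(q^{1/2})$.
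\end{lemma}

\begin{proof}
By Dickson's list and Lemmas \ref{active}(3) and \ref{subfield}, $R=\PGL_2(q_0)$ with $\FF_{q_0^2}\subseteq\FF_q$. So $R_0$ is a Borel subgroup of $R$, a subfield subgroup $\PGL_2(q_1)$, $\S_4$, or dihedral of order $2(q_0\pm1)$. The first three are self-normalizing in $T$. Hence $R_0$ is dihedral, and $g\in\PGL_2(q_0^2)$. This gives $q=q_0^2$ and $T\cong\Omega_4^-(q_0)$. Now $R$ is the stabilizer of a nonsingular $1$-space, and $R_0$ fixes just two $1$-spaces, which are orthogonal.
\end{proof}

\subsection{Alternating and classical groups}

In this subsection, $G$ is standard. If $T$ is classical, we lift $R$, $R_0$ and $g$ to $\Omega(W)$, keeping $g$ a $2$-element. Let $S$ be a Sylow $2$-subgroup of $R$.

\begin{lemma}\label{support}
There is a decomposition $W=W_1\oplus W_2$, with $W_2$ possibly zero, such that $H$ fixes both summands, $R$ is irreducible on $W_1$, and $R\cap\Omega(W_1)$ is active. Moreover, $W_1+W_1^g=W$ and $W_2\cap W_2^g=0$; in particular, $\dim W_1\ge n/2$.
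\end{lemma}

\begin{proof}
Let $V_1,\dots,V_t$ be the composition factors (or the orbits) of $R$ on $W$. Let $R_i$ be the subgroup of $R$ acting trivially on all $V_j$ with $j\ne i$. For $T=\A_n$, the groups $R$ and $H$ have the same orbits. For classical $T$, Lemma \ref{sylow} shows that the $V_i$ of dimension greater than $1$ are distinguished by their dimensions and, for even-dimensional orthogonal spaces, their discriminants. Hence each $R_i$ is $H$-invariant. The quotient $R/\prod R_i$ is an extension of a group of odd order by a subgroup of $\prod\I(V_i)/\Omega(V_i)$, and its $H$-chief factors of even order have order $2$. By Lemma \ref{active}(2), we may assume that $R_1$ is active. Unless $T$ is linear, $W$ decomposes into the $V_i$, and we take $W_1=V_1$.

Let $T$ be linear, and put $U=O_p(R)\le R_0$. All but at most one of the $V_i$ have even dimension. For each of these, $S$ has an element acting as $-1$ on $V_i$ and trivially on the other factors. These elements are central in $R/U$, and so $\C_W(U)$ is a completely reducible $R$-module.

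We claim that $V_1$ occurs as a submodule. Let $X$ be an irreducible submodule, and suppose that $X\not\cong V_1$. Since $R=R_1R_0$, the group $R_0$ is irreducible on each $V_j$ with $j\ne1$. So $X^g$ is an irreducible $R_0$-module, and $X^g\le\C_W(U)$. Also $X^g\ne X$, as $T=\l R,g\r$. Thus $X^g$ projects nontrivially to a summand $V_j\ne X$ of $\C_W(U)$. The dimensions of the $V_i$ are distinct, so $j=1$, as claimed. Dually, $V_1$ occurs as a quotient, and so it is a direct summand $W_1$ with a unique complement $W_2$. The group $R\cap\Omega(W_1)$ has $p$-power index in $R_1$, and is therefore active.

The last statement follows from Lemma \ref{active}(1).
\end{proof}

Let $\calF=\{U_1,\dots,U_k\}$ be an $H$-invariant decomposition of $W_1$ with $k\ge2$. The $U_i$ are permuted transitively by $R$. Let $m$ be their dimension, where $m\ge2$ if $T=\A_n$. If $m=1$, then $k$ is large by Lemma \ref{active}(3). Define $B$ as in (\ref{base}). If $k=2$, then $B$ is active by Lemma \ref{active}(2).

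For classical $T$, let $z_i$ act as $-1$ on $U_i$ and trivially on the other summands, and put
\[D=\Omega(W)\cap\l z_1,\dots,z_k\r.\]
This is a normal $2$-subgroup of the stabilizer of $\calF$ and $W_2$, and so $D\le R$. It contains all products $z_iz_j$. If $m\ge2$, it contains all $z_i$, by Lemma \ref{blocks}(2).

A {\it piece} is a nonzero intersection of a member of $\calF\cup\{W_2\}$ with a member of $\calF^g\cup\{W_2^g\}$. Call $\calF$ {\it compatible} if the pieces form a decomposition $\calP$ of $W$. This always holds for $T=\A_n$. For classical $T$, it holds if $D^g$ centralizes $D$, because the $U_i$ and $W_2$ are the weight spaces of $D$. For compatible $\calF$, we make two observations.
\begin{itemize}
\item[(P1)] Unless $T=\A_n$ and all pieces are singletons, no active subgroup preserves $\calP$, and $K$ is the stabilizer of $\calP$ in $H$. In every case, the $U_i$ are not all pieces.
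\item[(P2)] Let $\Del$ be the bipartite graph with parts $\calF$ and $\calF^g$, in which $U_i$ and $U_j^g$ are adjacent if they meet in a piece. If $B$ is active, then $\Del$ is connected.
\end{itemize}
Indeed, $\calP$ is invariant under $K$ and $g$. If an active subgroup preserves it, then so does $T$. If all $U_i$ are pieces, then $R\cap\Omega(W_1)$ preserves $\calP$. Together with (\ref{max}), this gives (P1). For (P2), the sum of the members of a component of $\Del$ is invariant under $B$ and $B^g$, and so equals $W$.

The next lemma is the main step.

\begin{lemma}\label{three}
One of the following holds:
\begin{itemize}
\item[(1)] $\calF$ is a frame, and $D$ is active;
\item[(2)] $T$ is classical, $k=2$, $W_2=0$, and $U_1^g,U_2^g$ are the eigenspaces of an involution in $R_0$ which interchanges $U_1$ and $U_2$;
\item[(3)] $k=2$, and $\calF$ is compatible.
\end{itemize}
\end{lemma}

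\begin{proof}
We begin with classical $T$. Suppose that $D$ is active and $\calF$ is not a frame. Then $k\ge3$ by Lemma \ref{active}(2). Let $P=\Omega(W)\cap\prod P_i$ be a Sylow $2$-subgroup of $B$. By Lemma \ref{blocks}(2), $z_i\in P_i'\le P'$ if $m\ge2$, while $z_iz_j$ is a square in $P$ if $m=1$. So $D$ lies in the Frattini subgroup of $P$. Since $P=D(P\cap R_0)$, we get $P\le R_0$, a contradiction.

We may therefore assume that $D$ is not active. Then $D$ and $D^g$ are normal subgroups of $R_0$. Suppose that $D^g$ moves a member of $\calF$. Take $x\in D^g$ interchanging $U_1$ and $U_2$, say, with $x$ of the form $z_j^g$ if $m\ge2$, and $(z_iz_j)^g$ if $m=1$. In the latter case $k$ is large, and we may assume that $x$ fixes $U_3$. Then $z_1z_2$ equals $[x,z_1]$ or $[x,z_1z_3]$, and so lies in $D^g$. Hence $U_1+U_2$ is the sum of two members of $\calF^g$. These must be the eigenspaces $\{u\pm u^x\mid u\in U_1\}$ of $x$.

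Suppose also that $B$ is not active, so that $k\ge3$ and $B$ permutes $\calF^g$. Then each element of $B$ acts on $U_1\oplus U_2$ as $(b,\pm b^x)$. By Lemma \ref{blocks}(2) and (3), $\calF$ is a frame. As $\l u+u^x\r$ is isometric to $\l u\r$, the number $2$ is a square in $\FF_q$. This contradicts $q\equiv\pm3\pmod8$. So $B$ is active, and $R_0$ is transitive on $\calF$. The minimal subspaces which are sums of members of $\calF$, and also of members of $\calF^g$, then form a decomposition of $W_1$ invariant under $B$, $R_0$ and $g$. Hence $W=U_1\oplus U_2$, and (2) holds.

Thus, for $T$ alternating or classical, we may assume that $\calF$ is compatible. Suppose that $k\ge3$.

{\bf Case 1.} Assume that $B$ is not active, so that $B\le R_0$. By (P1), we may suppose that $U_1\cap U_1^g$ is a piece different from $U_1$, after renumbering $\calF^g$. In particular, $m\ge2$. By Lemma \ref{blocks}, some $b\in O_1$ moves this piece, and for $i=2,3$ there is $y_i\in B$ which induces $b$ on $U_1$ and is trivial outside $U_1+U_i$. Then $y_i$ moves $U_1^g$, and so every piece of $U_1^g$ lies in $U_1+U_i$. Hence $U_1^g\le U_1$, a contradiction.

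{\bf Case 2.} Assume that $B$ is active, and that $K$ is the stabilizer of $\calP$ in $H$. Then $\calF$ is not a frame, since $B=D$ for a frame. Also $R_0$ and $R$ induce the same group on $\calF$.

Let $x\in R_0$ be a $2$-element fixing $U_1$, and suppose that $x$ moves a neighbor $U_j^g$ of $U_1$ in $\Del$. Let $x_1\in\I(U_1)$ be the restriction of $x$. For $i=2,3$, take $t_i\in R_0$ mapping $U_1$ to $U_i$, and set
\[y_i=x_1(x_1^{-1})^{t_i}.\]
By Lemma \ref{blocks}(3), $y_i\in B$. As $y_i$ preserves $\calP$, it lies in $R_0$, and it moves $U_j^g$. As in Case 1, we obtain $U_j^g=U_1$, which is absurd.

By symmetry and (P2), a $2$-element of $R_0$ which fixes one vertex of $\Del$ fixes them all. However, some $2$-element of $R_0$ induces a transposition on $\calF$, by Lemma \ref{blocks}(1). As $k\ge3$, this is a contradiction.

{\bf Case 3.} By (P1), it remains to consider the case where $B$ is active, $T=\A_n$, and all pieces are singletons. Then $m\le k+1$, so $k$ is large. If $m=2$, then $\Del$ is a path or a cycle, and no automorphism of it induces a transposition on $\calF$. So $m\ge4$, and $B_i=R\cap\Omega(U_i)\ne1$.

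The group $B\cap R_0$ is faithful on $\calF^g$. No member of $\calF^g$ lies in $U_1$, and so $B_1\cap R_0=1$. Hence $\prod B_i$ is active, and $B=(\prod B_i)(B\cap R_0)$. By Lemma \ref{blocks}(3), the signs on the $U_i$ map $B\cap R_0$ onto an elementary abelian group of order $2^{k-1}$. This is impossible, since a Sylow $2$-subgroup of $\S_k$ is nonabelian of order at most $2^{k-1}$.
\end{proof}

We now identify the graphs, starting with frames.

\begin{lemma}\label{frame}
If $\calF$ is a frame and $D$ is active, then $\Ga$ is a frame graph.
\end{lemma}

\begin{proof}
Here $k$ is large, $q\equiv\pm3\pmod8$, and $R_0$ and $R$ induce the same group on $\calF$. Suppose that $H$ is imprimitive on $\calF$. By Lemma \ref{three}, every nontrivial block system has two blocks. Take one, and let $X_1$ and $X_2$ be the subspaces spanned by its blocks. The stabilizer of a block is primitive on it, and so $R_0$ induces a group containing $\A_{k/2}\times\A_{k/2}$. Let $y_i$ be the sign change on $X_i$. By Lemmas \ref{blocks}(2) and \ref{active}(2), $y_i\in R_0$. Then $y_i^g\in R_0$ is centralized by a subgroup of index at most $2$ in $R_0$. So it fixes each member of $\calF$, and is a scalar on $X_1$ and on $X_2$. This contradicts (P1) for the decomposition $\{X_1,X_2\}$.

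Hence $R\cap\Omega(W_1)$ induces at least $\A_k$ on $\calF$. The proper submodule $D\cap R_0$ of $D$ has order at most $2$. So the last term $A$ of the derived series of $R_0\cap\Omega(W_1)$ is $\A_k$ or $2.\A_k$. The stabilizer of $U_1$ in $A$ is perfect, and so is trivial on $U_1$. Thus $A\cong\A_k$ permutes a basis $e_1,\dots,e_k$ of $W_1$, which is orthonormal after scaling the form. As $R_0$ normalizes $A$, it acts on $W_1$ as a subgroup of $\l-1\r\times\S_k$.

Suppose that $A^g\ne A$. Then $A^g$ centralizes $A$, and so is trivial on $W_1$. Thus $X=[W,A^g]$ is an $R_0$-invariant subspace of $W_2\cap W_1^g$ of dimension $k-1$. As $R=DR_0$, the space $X$ is $R$-invariant, and $R_0$ induces on it a group containing a Sylow $2$-subgroup of $\Omega(X)$. This has order greater than $2^k$. But $R_0$ acts on $W_1^g$ as a subgroup of $2\times\S_k$, a contradiction. So $A^g=A$. Hence $[W,A]\le W_1\cap W_1^g$, and $\dim W_2\le1$.

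Suppose that $\dim W_2=1$. If $k$ is even, then $y=z_1\cdots z_k$ lies in $R_0$. The element $y^g$ of $R_0$ acts as $-1$ on $[W,A]$, and hence on $W_1$. This gives $W_1^g=W_1$, a contradiction. So $k$ is odd, and $W_2$ is spanned by a vector of nonsquare norm, by Lemma \ref{sylow}. Let an element of $R_0$ act as $\varepsilon\pi$ on $W_1$ and as $\delta$ on $W_2$, where $\pi\in\S_k$ and $\varepsilon,\delta=\pm1$. Its determinant gives $\varepsilon\delta\,{\rm sgn}(\pi)=1$. As $2$ is a nonsquare, its spinor norm gives $\delta\,{\rm sgn}(\pi)=1$. So $R_0$ fixes $e_1+\dots+e_k$. On the other hand, $R_0$ is nontrivial on $W_2$, since $S$ is. Hence $W_2=[\C_W(A),R_0]$ is $g$-invariant, a contradiction.

Thus $W=W_1$, $k=n$, and $R$ is the full stabilizer of $\calF$. Write $g=\pi h$, where $\pi\in\S_n$ and $h$ is an isometry centralizing $A$. Then $h$ is a linear combination of the identity and the all-one matrix, and $h\ne\pm1$. It follows that $p\nmid n$ and $h=\pm\rho$, where $\rho$ is the reflection in $e_1+\dots+e_n$. The matrices of $D$ and $g$ lie over $\FF_p$, and so $q=p$. Finally, if $n$ is even, then $g\in\Omega(W)$ implies that $\pi$ is odd and $2n$ is a square.
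\end{proof}

By Lemmas \ref{three} and \ref{frame}, we may now assume that $H$ preserves no decomposition $\calF$ with $k\ge3$.

\begin{lemma}\label{two}
If $k=2$, then $\Ga$ is a diagonal graph or a bisection graph.
\end{lemma}

\begin{proof}
By our assumption and Lemma \ref{active}(3), Lemma \ref{primitive} applies to $U_1$ and $U_2$. Put $N_i=N_{U_i}$. Then $N=N_1\times N_2$ is active, by Lemma \ref{active}(2).

{\bf Case 1.} Assume that Lemma \ref{three}(2) holds. Using the given involution, identify $W$ with $U\oplus U$, so that $\calF^g$ is the decomposition $\calF^*$ of Example \ref{ex-diag}, and $N=\Omega(U_0)\times\Omega(U_0)$. By (\ref{max}), $R_0$ contains the diagonal subgroup $N_0$ of $N$. This is the last term of the derived series of $R_0$, and so $N_0^g=N_0$. Therefore $N_j^g$ is the restriction of $N_0$ to $U_j^g$. It follows that $\l N,N^g\r$ preserves $U_0\oplus U_0$, and so $q_0=q$.

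Let $K_1$ be the subgroup of $\Omega(W)$ fixing both $\calF$ and $\calF^*$. Then $K_1/N_0$ is a $2$-group, and $R=NR_0\le NK_1$. Since $R$ has odd index, $R=NK_1$, and $\Ga$ is a diagonal graph.

{\bf Case 2.} Assume that $\calF$ is compatible, and put $U_{ij}=U_i\cap U_j^g$. Each $U_i$ has at most three pieces, so $K$ is the stabilizer of $\calP$ by (P1). Let $T$ be classical for the moment. By (P1), $U_i$ is not a symplectic plane, and so $r$ is odd. Choose a descent $\s_i$ of $U_i$ centralizing $N_i$. By Lemma \ref{descent}(1), applied to the involutions $z_j^g$, the pieces of $U_i$ are $\s_i$-invariant.

We claim that $U_{i1}$ and $U_{i2}$ are not isometric. Otherwise both are nonzero, by (P2). Some element of $N_i$ then interchanges them and fixes $U_i\cap W_2^g$, since its sign, determinant or spinor norm can be adjusted on a piece. This element preserves $\calP$, and so lies in $R_0$ and interchanges $U_1^g$ and $U_2^g$. But it is trivial on $U_{3-i}$, which meets one of these. This proves the claim.

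By Lemma \ref{blocks}(1), and since $B$ is active, some $t\in R_0\cap\Omega(W_1)$ interchanges $U_1$ and $U_2$. If $t$ fixed $U_1^g$, then $U_{11}$ and $U_{21}$ would be isometric, and their images under $g$ would contradict the claim. So $t$ interchanges $U_1^g$ and $U_2^g$. As $t$ is trivial on $W_2$, it follows that $W_2=0$. Also $U_{11}\cong U_{22}$ and $U_{12}\cong U_{21}$, and all four are nonzero by (P2). By the claim, $g^2$ fixes $U_1$ and $U_2$, and so $U_{ij}^g=U_{ji}$.

For classical $T$, we next show that $q_0=q$. The $2$-elements of $N_i$ which fix all pieces lie in $R_0$, and so commute with $\s_j^g$ on $U_j^g$. By Lemma \ref{descent}(2),
\[\s_j^g=\lambda_{ij}\s_i\quad\text{on } U_{ij},\qquad\text{where }\lambda_{ij}\in\Lambda.\]
The $2$-element $g^2$ commutes with $\s_j$, so conjugation by $g$ gives $\lambda_{ij}\lambda_{ji}=1$. As $|\Lambda|$ is odd, $\lambda_{11}=\lambda_{22}=1$. Replacing $\s_1$ by $\lambda_{12}\s_1$, we get $\s_1\oplus\s_2=\s_1^g\oplus\s_2^g$. This map centralizes $\l N,N^g\r=\Omega(W)$, and so $r=1$.

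Thus $N=\Omega(U_1)\times\Omega(U_2)$. The group $R_0$ contains all elements of $\Omega(U_1^g)$ which fix the pieces. In the linear and unitary cases, these have all possible determinants on $U_1$. In the other cases, $N$ has $2$-power index in the stabilizer of $\calF$. So $R$ is the full stabilizer of $\calF$, and $\Ga$ is a bisection graph, by Witt's theorem.
\end{proof}

\begin{lemma}\label{one}
If $H$ preserves no nontrivial decomposition of $W_1$, then $\Ga$ is a Kneser graph or an orthogonality graph.
\end{lemma}

\begin{proof}
Lemma \ref{primitive} applies to $W_1$, and $N=N_{W_1}$ is active. By Lemmas \ref{sylow} and \ref{support}, $W_1$ is not a symplectic plane. So $W_2\ne0$, by Lemma \ref{subfield} and since $R$ is a proper subgroup. We claim that
\begin{equation}\label{triple}
W=W_2\oplus W_0\oplus W_2^g,\quad W_1=W_0\oplus W_2^g,\quad\text{where } W_0=W_1\cap W_1^g.
\end{equation}
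This is clear for $T=\A_n$. Let $T$ be classical, and let $\s$ be a descent of $W_1$ centralizing $N$. We prove (\ref{triple}), and show at the same time that $W_0$ and $W_2^g$ are $\s$-invariant.

Suppose that $R_0$ has a $2$-subgroup $Y$ for which $W_1$ is the full weight space of a character $\chi$ with values $\pm1$. The projection $\pi$ onto $W_1$ is then $|Y|^{-1}\sum_{y\in Y}\chi(y)y$. So $\pi$ commutes with $\pi^g$, which gives (\ref{triple}). By Lemma \ref{descent}(1), $\pi^g$ commutes with $\s$ on $W_1$, as required.

If the sign change on $W_1$ or on $W_2$ lies in $\Omega(W)$, then it generates such a group $Y$. By Lemma \ref{sylow}, this fails only if $W$ is orthogonal of nonsquare discriminant, and $\dim W_1>\dim W_2$ are both odd. In that case $R\cap\Omega(W_2)$ is not active, by Lemma \ref{active}(1). So we can take $Y=S\cap\Omega(W_2)$, unless $\dim W_2=1$.

In this last case, let $W_2^g=\l v\r$ afford the character $\chi=\pm1$ of $R_0$, and let $X$ be the $\chi$-weight space of $R_0$ in $W_1$. It contains the projection of $v$, and so $X\ne0$. Some element of $R_0$ negates $W_2$, and it is not a scalar on $W_1$, since $-1\notin\Omega(W)$. So $X\ne W_1$. Now $X$ is invariant under $K$ and $\s$. By (\ref{max}), the stabilizer of $X$ in $N$ acts on $X$ by scalars, which forces $\dim X=1$. Some element of this stabilizer negates $X$, and it fixes $W_2$ pointwise and preserves $\l v\r$. Hence $W_2^g=X$, and the claim is proved.

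We have $W_0\ne0$, for otherwise $T$ preserves $\{W_1,W_2\}$. By (\ref{max}), the elements of $N$ fixing $W_0$ and $W_2^g$ lie in $R_0$. For classical $T$, Lemma \ref{descent} now gives $\s^g=\lambda\s$ on $W_0$, with $\lambda\in\Lambda$. So $\s$ and $\lambda^{-1}\s^g$ have a common extension to $W$. It centralizes $N$ and $N^g$, and thus $q_0=q$.

Hence $N=\Omega(W_1)$ in all cases, and $R_0$ contains all elements of $\Omega(W_1^g)$ fixing $W_0$ and $W_2$. So $\Omega(W_2)\le R$, and in the linear and unitary cases all determinants occur on $W_2$. As $R$ has odd index, it is the full stabilizer of $W_1\oplus W_2$. The lemma follows from (\ref{triple}) and Witt's theorem.
\end{proof}

\subsection{Exceptional groups}

Assume now that $T$ is exceptional in odd characteristic, or that $G$ contains a triality and $q$ is odd. Let $\bar G$ be the corresponding adjoint algebraic group.

\begin{lemma}\label{no-par}
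$O_p(R)=1$.
\end{lemma}

\begin{proof}
Otherwise let $P$ be as in Lemma \ref{exc-comp}. Then $P^g\ne P$ and $O_p(R)\le R_0\le P^g$. So $O_p(R)$ lies in the proper subspace $O_p(P)\cap P^g$ of $O_p(P)\cong\FF_q^{16}$. But a Sylow $2$-subgroup of $R$ is irreducible on this spin module, since it contains an extraspecial group of order $2^9$ acting faithfully. This is a contradiction.
\end{proof}

By Lemmas \ref{active}(3) and \ref{exc-comp}, $R$ has a large component $J$ which is not contained in $Q$. The product $N$ of its $H$-conjugates is active. Moreover, $Q$ centralizes $N$, and $\Z(N)\le Q$. The first part of the next proof is a standard step in theorems of Thompson--Wielandt type.

\begin{lemma}\label{transvection}
The group $Q^g$ centralizes $Q$ and acts faithfully on $N$. If $1\ne X\le Q^g$ is normal in $K$, then every $j\in N$ with $[X,j]\le\Z(N)$ centralizes $X$.
\end{lemma}

\begin{proof}
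The group $Q\cap Q^g$ is normalized by $N$, $K$ and $g$, and so is trivial. Hence $[Q,Q^g]=1$. As $N$ is transitive on $\Ga(\a)$, we have $\C_K(N)=Q$, and so $Q^g$ is faithful on $N$. Finally, $K=\N_H(XQ)$ by (\ref{max}). Thus $j\in K$, and $[X,j]\le X\cap Q=1$.
\end{proof}

\begin{lemma}\label{exc-out}
Case {\rm(7)} of Lemma {\rm\ref{exc-comp}} holds for $J$.
\end{lemma}

\begin{proof}
We exclude the other cases in turn. Case (1) is Lemma \ref{subfield}. In case (2), let $z\in R$ be an involution centralized by $H$. Then $\l z,z^g,g\r$ is a nonabelian $2$-group, which is impossible in ${}^2G_2(q)$.

In case (3), we may assume that $N=J$ is generated by long root elements. Let $W$ be the $8$-dimensional orthogonal module for $T$ over the algebraic closure of $\FF_q$. Then $W=\C_W(N)\oplus V_3\oplus V_3^*$, where $V_3$ is the natural module for $N$. On the plane $\C_W(N)$, the group $R$ acts as a subgroup of a dihedral group of twice odd order. Since $T=\l N,N^g\r$, the plane $\C_W(N^g)$ has a nonzero projection to $V_3\oplus V_3^*$. On this projection, $K\cap N$ acts as a section of the same dihedral group. In particular, $K\cap N$ is reducible on $V_3$, and so by maximality it is parabolic or of type $\GL_2^\pm(q_0)$. But such a group acts on each irreducible submodule of $V_3\oplus V_3^*$ as an insoluble group or as a cyclic group of even order greater than $2$, a contradiction.

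In cases (4) and (5), let $X=\Z(N)^g$. It normalizes each component of $N$. In (4) this holds because $X$ centralizes $\Z(N)$, and in (5) because $X$ is central in $K$, which permutes the components as $\A_4$ or $\S_4$. We may assume that $X$ induces on $J$ a subgroup $\bar X$ of $\PGL_2(q_0)$ of order $2$ or $4$. There is an involution $\bar\jmath\in\PSL_2(q_0)$ which centralizes $\bar X$, with $\bar X\ne\l\bar\jmath\r$. Distinct commuting involutions of $\PGL_2(q_0)$ have anticommuting lifts. So a lift $j\in J$ of $\bar\jmath$ satisfies $[X,j]=\Z(J)$, contrary to Lemma \ref{transvection}.

In case (6), put $Z=\Z(J)\cong2^2$, and write $J=\bar J_\s$ with $\bar J=\Spin_8$. Let $X$ be a minimal normal subgroup of $K$ contained in $\N_{Z^g}(J)$. We may assume that $X$ is nontrivial on $J$. It centralizes $Z$, and so induces inner automorphisms of $\bar J$. Let $\hat X\le\bar J$ be the full group of elements inducing them. Then $\s$ is trivial on $Z$ and on $\hat X/Z$. By Lemma \ref{transvection}, it suffices to find $j\in J$ with $1\ne[\hat X,j]\le Z$.

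Suppose that $\hat X=\l x\r Z$. Every involution in $\bar J/Z$ has a disconnected centralizer, so $x$ is conjugate in $\bar J$ to $xe$ for some $1\ne e\in Z$. The elements $j\in\bar J$ with $[x,j]=e$ form a $\s$-stable coset of the connected group $\C_{\bar J}(x)$. By Lang's theorem, one of them lies in $J$.

Otherwise $X=Z^g$, and $\N_K(J)$ is irreducible on $Z$. The invariant subgroup $\hat X'$ of $Z$ has order at most $2$, and so is trivial. Hence $\hat X$ lies in a $\s$-stable maximal torus $\bar S$ of $\bar J$. If $\hat X$ has an element of order $4$, take $j\in J$ inverting $\bar S$. If not, $\hat X$ is the $2$-torsion subgroup of $\bar S$. The kernel of the Weyl group on $\hat X/Z$ is then extraspecial of order $32$, while its kernel on $\hat X$ is $\l-1\r$. The map $\s$ acts through an element $w$ of this extraspecial group. Choose in it an element other than $\pm1$ which commutes with $w$. This is induced by some $j\in J$, as required.
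\end{proof}

\begin{lemma}\label{exc}
The group $T$ is $E_6^\pm(q)$ or $E_8(q)$, and $\Ga$ is an involution graph.
\end{lemma}

\begin{proof}
By Lemma \ref{exc-out}, $N=J$ lies in an image $\bar J\le\bar G$ of $\Spin_m$. The kernel of $\Spin_m\to\SO_m$ maps onto $\l z\r$, where $z$ is the unique involution in $\Z(J)$. So $z\in\Z(H)$ and $K=\C_H(z^g)$. As $\C_{\bar G}(z)$ is connected, $z^g$ induces on $\bar J$ an inner automorphism of order $2$. Let this be given by $\hat x\in\Spin_m$, with image $x\in\SO_m$. If $x^2=1$, then $\hat x$ is conjugate to $-\hat x$. Lang's theorem then gives $j\in J$ with $[z^g,j]=z$, contrary to Lemma \ref{transvection}. So $x^2=-1$, and $m$ is even.

Let $T=E_7(q)$. Then $\C_{\bar G}(z)=A_1\bar J$, and $Q$ contains a quaternion subgroup of the factor $A_1$. As $z^g$ centralizes $Q$, we have $z^g\in\bar J$. In the simply connected group, both lifts of $z$ are involutions. But the lifts of $z^g$ lie in $\Spin_{12}$ and have order at least $4$, a contradiction.

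So $T=E_6^\pm(q)$ or $E_8(q)$, and $\bar M=\C_{\bar G}(z,z^g)^\circ$ has type $A_4T_2$ or $A_7T_1$. On the Lie algebra, $z$ has trace $14$ or $-8$, respectively, and the fixed space of $\l z,z^g\r$ has dimension $26$ or $64$. Hence $zz^g$ has trace $-2$ or $24$, and is not conjugate to $z$. It remains to show that $R=\C_T(z)$.

Write $q=q_0^r$, and let $\phi$ be a field automorphism of $T$ of odd order $r$ centralizing $J$. It fixes $z$ and the coset $z^g\l z\r$, and hence fixes $z^g$. The last term $J_0$ of the derived series of $R_0$ lies in $J$, has type $A_4$ or $A_7$, and is normalized by $g$. So $a=\phi^{-1}\phi^g\in T$ centralizes $z$, $z^g$ and $J_0$. It follows that $a\in\Z(\bar M)$.

Let $T=E_8(q)$. Then $\C_{\Aut(T)}(J)=\l z\r\times\l\phi\r$, so $R$ centralizes $\phi$, and $R_0$ centralizes $a$. Some element of $J\cap R_0$ inverts $\Z(\bar M)/\l z\r$, and so $a\in\l z,z^g\r$. Then $1=(\phi a)^r=a$, so that $\phi$ centralizes $\l J,J^g\r=T$. Thus $q_0=q$. Now $|\C_T(z):J|=2$, and so $R=\C_T(z)$.

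Let $T=E_6^\pm(q)$. Then $\bar Z=\C_{\bar G}(\bar J)$ is a torus of rank $1$, and $\bar Z\cap\bar Z^g=1$, since this group centralizes $T$. So $\Z(\bar M)=\bar Z\times\bar Z^g$. Write $a=t_1t_2$ accordingly. Then $\phi t_1=\phi^gt_2^{-1}$ is an automorphism of $T$ centralizing $J$ and $J^g$, and again $q_0=q$.

Finally, pass to the simply connected group, and let $\bar S$ be a maximal torus of $\bar M$ defined over $\FF_q$. The coroots of $\bar J$ and $\bar J^g$ together span the coroot lattice of $E_6$. So $\bar S$ is the product of $\bar S\cap\bar J$ and $\bar S\cap\bar J^g$, and these have connected intersection. By Lang's theorem, the $\FF_q$-points of $\bar S$ lie in $J\C_{J^g}(z)\le R$. Together with $J$ they generate $\C_T(z)$, and so $R=\C_T(z)$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

Choose $c$ so that $|G_\a|>c$ is large enough for the arguments above. Then $T$ is alternating of large degree, or is of Lie type. Characteristic $2$ is covered by Lemma \ref{char2}, and $\PSL_2(q)$ with $q$ odd by Lemma \ref{psl2}. For standard $G$, Lemmas \ref{three}--\ref{one} give part (i) or (iii) of the theorem. In all other cases, Lemma \ref{exc} gives part (iv). This proves Theorem \ref{main}.

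For Corollary \ref{cor}, take $M$, $k$ and $\Si$ as in Theorem \ref{reduction}. By the proof of that theorem, $G_\a^{\Ga(\a)}$ has a normal subgroup which is the $k$th direct power of a transitive normal subgroup of the local group of $\Si$. So the socles of the two local groups have the same simple factor. For the graphs in Theorem \ref{main}, this factor has order $2$, or is alternating, or is classical in odd characteristic. This gives (i).

For (ii), we exclude the integers up to $c$, the perfect powers, and the valencies of the graphs of odd order in Section \ref{sec-ex} other than the Kneser graphs on $1$-subsets. If $d$ is not excluded, then $G/M$ is almost simple, and Theorem \ref{main} gives $\Ga_M=\K_{d+1}$ and $\soc(G/M)=\A_{d+1}$.

It remains to count the excluded valencies up to $x$. Those in Examples \ref{ex-alt}(2), \ref{ex-opp} and \ref{ex-frame} are perfect powers, and so are those of the odd graphs of odd order, by \cite[Section 2]{LLL2}. The other Kneser graphs give binomial coefficients $\binom ab$ with $2\le b\le a-2$, and there are $O(\sqrt x)$ of these up to $x$. For each pair $(n,q)$, Examples \ref{ex-orth}--\ref{ex-diag} give $O(n)$ graphs, each of valency at least a constant multiple of $q^{\max\{2,n/4\}}$. Example \ref{ex-inv} gives boundedly many graphs for each $q$, of valency greater than $q^2$. The total is $O(\sqrt x)$.
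\qed

\begin{thebibliography}{99}

\bibitem{Asch} M. Aschbacher, On the maximal subgroups of the finite classical groups, {\em Invent. Math.} {\bf 76} (1984), 469--514.

\bibitem{BHR} J.N. Bray, D.F. Holt and C.M. Roney-Dougal, {\em The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University Press, Cambridge, 2013.

\bibitem{BCN} A.E. Brouwer, A.M. Cohen and A. Neumaier, {\em Distance-Regular Graphs}, Springer-Verlag, Berlin, 1989.

\bibitem{CF} R. Carter and P. Fong, The Sylow $2$-subgroups of the finite classical groups, {\em J. Algebra} {\bf 1} (1964), 139--151.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, {\em The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{GMN} R.M. Guralnick, G. Malle and G. Navarro, Self-normalizing Sylow subgroups, {\em Proc. Amer. Math. Soc.} {\bf 132} (2004), 973--979.

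\bibitem{HNP} A. Hassani, L. Nochefranca and C.E. Praeger, Two-arc transitive graphs admitting a two-dimensional projective linear group, {\em J. Group Theory} {\bf 2} (1999), 335--353.

\bibitem{JKL} W. Jin, J.H. Koolen and C. Lv, Comparing classes of highly symmetric graphs: from $2$-arc-transitive to $2$-distance-transitive, arXiv:2508.02010.

\bibitem{Kantor} W.M. Kantor, Primitive permutation groups of odd degree, and an application to finite projective planes, {\em J. Algebra} {\bf 106} (1987), 15--45.

\bibitem{Kl-O8} P.B. Kleidman, The maximal subgroups of the finite $8$-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups, {\em J. Algebra} {\bf 110} (1987), 173--242.

\bibitem{Kl-3D4} P.B. Kleidman, The maximal subgroups of the Steinberg triality groups ${}^3D_4(q)$ and of their automorphism groups, {\em J. Algebra} {\bf 115} (1988), 182--199.

\bibitem{Kl-G2} P.B. Kleidman, The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups, {\em J. Algebra} {\bf 117} (1988), 30--71.

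\bibitem{KL} P. Kleidman and M. Liebeck, {\em The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, Cambridge, 1990.

\bibitem{Li} C.H. Li, On finite $s$-transitive graphs of odd order, {\em J. Combin. Theory Ser. B} {\bf 81} (2001), 307--317.

\bibitem{LLL1} C.H. Li, J.J. Li and Z.P. Lu, Two-arc-transitive graphs of odd order -- I, {\em J. Algebraic Combin.}, as cited in \cite{LLL2}.

\bibitem{LLL2} C.H. Li, J.J. Li and Z.P. Lu, Two-arc-transitive graphs of odd order -- II, arXiv preprint, May 2021.

\bibitem{LPM} C.H. Li, J. Pan and L. Ma, Locally primitive graphs of prime-power order, {\em J. Aust. Math. Soc.} {\bf 86} (2009), 111--122.

\bibitem{LiaoLL} H.C. Liao, J.J. Li and Z.P. Lu, On quasiprimitive edge-transitive graphs of odd order and twice prime valency, {\em J. Group Theory} {\bf 23} (2020), 1017--1037.

\bibitem{LS} M.W. Liebeck and J. Saxl, The primitive permutation groups of odd degree, {\em J. London Math. Soc. (2)} {\bf 31} (1985), 250--264.

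\bibitem{LSe} M.W. Liebeck and G.M. Seitz, The maximal subgroups of positive dimension in exceptional algebraic groups, {\em Mem. Amer. Math. Soc.} {\bf 169} (2004), no. 802.

\bibitem{MT} G. Malle and D. Testerman, {\em Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, Cambridge, 2011.

\bibitem{Maslova} N.V. Maslova, Classification of maximal subgroups of odd index in finite simple classical groups: addendum, arXiv:1710.01563.

\bibitem{Praeger} C.E. Praeger, Imprimitive symmetric graphs, {\em Ars Combin.} {\bf 19A} (1985), 149--163.

\bibitem{PPSS} C.E. Praeger, L. Pyber, P. Spiga and E. Szab\'o, Graphs with automorphism groups admitting composition factors of bounded rank, {\em Proc. Amer. Math. Soc.} {\bf 140} (2012), 2307--2318.

\bibitem{Tutte} W.T. Tutte, A family of cubical graphs, {\em Proc. Cambridge Philos. Soc.} {\bf 43} (1947), 459--474.

\bibitem{Weiss} R. Weiss, $s$-transitive graphs, in: Algebraic Methods in Graph Theory, {\em Colloq. Math. Soc. J\'anos Bolyai} {\bf 25} (1981), 827--847.

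\end{thebibliography}

\end{document}
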